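\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QF}{\mathcal{Q}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GO}{O}
\DeclareMathOperator{\vspan}{span}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Vasquez invariant of diagonal flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every closed flat manifold of diagonal type with holonomy group $C_2^k$ is a torus bundle over a flat manifold of dimension at most $k(k+1)/2$, and that this bound is optimal for $k\geq 4$. The diagonal Vasquez invariant of $C_2^k$ is at most $k(k+1)/2+1$, with equality for all odd $k\geq5$. In particular it grows quadratically, which answers a question of Chung and Petrosyan.
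\end{abstract}

\section{Introduction}

A flat manifold is a closed Riemannian manifold of the form $X=\R^n/\Gamma$, where $\Gamma\subset\Isom(\R^n)=\GO(n)\ltimes\R^n$ is a Bieberbach group, i.e.\ it is discrete, cocompact and torsion-free. The translations in $\Gamma$ form its \emph{lattice} $L\cong\Z^n$, which is the unique maximal abelian normal subgroup of $\Gamma$ (see \cite{Ch86}). We have a short exact sequence
\begin{equation}
\label{eq:bieberbach}
0\longrightarrow L\longrightarrow\Gamma\stackrel{\pi}{\longrightarrow}G\longrightarrow 1,
\end{equation}
in which the finite group $G$ is the holonomy group of $X$. Both $X$ and $\Gamma$ are called \emph{diagonal}, or \emph{of diagonal type}, if $L$ has a basis consisting of common eigenvectors of the elements of $G$. In that case $G\cong C_2^k$ for some $k$. Real Bott manifolds and generalized Hantzsche-Wendt manifolds \cite{RS05} belong to this class.

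Let us call $\Gamma/N$ a \emph{toral quotient} of $\Gamma$ if $N\subset L$ is normal in $\Gamma$ and $\Gamma/N$ is again a Bieberbach group. Geometrically, $X$ is then a bundle of flat tori over a flat manifold with fundamental group $\Gamma/N$. Vasquez \cite{V70} proved the following:

\begin{quote}
\emph{For every finite group $G$ there is a least integer $n(G)$ such that every Bieberbach group with holonomy group $G$ has a toral quotient of dimension at most $n(G)$.}
\end{quote}

Thus all flat manifolds with a given holonomy group are torus bundles over finitely many base manifolds, and their characteristic classes vanish above degree $n(G)$. Cliff and Weiss \cite{CW89} computed $n(G)$ for $p$-groups. Their formula gives $n(C_2^k)=2^{k-1}(2^k-1)$.

Chung and Petrosyan \cite[Definition 1.3]{CP} introduced the \emph{diagonal Vasquez invariant} $n_d(C_2^k)$. It is the least integer such that every diagonal Bieberbach group with holonomy group $C_2^k$ has a diagonal toral quotient of at most that dimension. Throughout the paper we put
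\[
\nu=\nu(k):=\frac{k(k+1)}{2}.
\]
By \cite[Theorems A and B]{CP}, the values of $n_d(C_2^k)$ for $k=1,2,3,4$ are $1,3,5,10$, and for $k\geq2$
\[
5\cdot2^{k-3}+1\ \geq\ n_d(C_2^k)\ \geq\
\begin{cases}
\nu & \text{if $k$ is even,}\\
\nu-1 & \text{if $k$ is odd.}
\end{cases}
\]
The gap between these bounds leads to \cite[Question 1.5]{CP}: \emph{is the function $k\mapsto n_d(C_2^k)$ quadratic?}

In this paper we prove that its growth is indeed quadratic. More precisely,
\[
\nu\leq n_d(C_2^k)\leq\nu+1\quad\text{for all }k\geq4.
\]
For every odd $k\geq5$ the value is $\nu+1$, which exceeds the known lower bound by two. For $k=6$ it is $\nu=21$. For even $k\geq8$ we do not decide between the two possible values. If the quotient is not required to be diagonal, the optimal bound is exactly $\nu$ for all $k\geq4$.

By \cite[Corollary 1.4]{CP}, the characteristic classes of a diagonal flat manifold vanish above degree $n_d(C_2^k)$. We show that Stiefel-Whitney classes vanish already above degree $k$, which is optimal, and integral classes above degree $k+1$.

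We use the description of diagonal flat manifolds by matrices from \cite{PS16,LPPS19}, on which \cite{CP} is based as well. Every column of such a matrix defines a quadratic form over $\Z_2$. These forms occur as transgressions in \cite{CMR10,PS16}, and they are evaluated as functions on the holonomy group in \cite{PS16} and \cite[Lemma 7.2]{LPS21}. Our upper bounds come from the fact that the forms of an irredundant family of columns are linearly independent.

The paper is organized as follows. Section 2 recalls the matrices, and Section 3 describes toral quotients in terms of them. The upper bounds are proved in Section 4 and the lower bounds in Section 5. Section 6 refines the upper bound for even $k$, and Section 7 deals with characteristic classes. The main theorem is assembled in Section 8.

\section{Matrices of diagonal flat manifolds}

In this section we fix the notation. It will be necessary to allow matrices which define non-diagonal manifolds.

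From now on $G$ is a vector space of dimension $k\geq1$ over $\Z_2=\Z/2$, and $G^*$ is its dual.

\begin{df}
A \emph{matrix} with $n$ \emph{columns} is a sequence
\[
A=\bigl((\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)\bigr),\qquad \alpha_j,\beta_j\in G^*.
\]
The \emph{character} and the \emph{quadratic form} of the $j$-th column are
\[
\chi_j:=\alpha_j+\beta_j\quad\text{and}\quad\theta_j:=\alpha_j\beta_j=\beta_j^2+\beta_j\chi_j.
\]
The \emph{kernel} of $A$ is $K(A):=\bigcap_j\ker\chi_j$. We call $A$:
\begin{itemize}
\item \emph{free} if for every $g\in G\setminus\{0\}$ there exists $j$ with $\theta_j(g)=1$;
\item \emph{effective} if $K(A)=0$.
\end{itemize}
For $S\subset\{1,\ldots,n\}$, the matrix formed by the columns from $S$ is denoted by $A_S$.
\end{df}

\begin{rem}
To get the $k\times n$ matrix used in \cite{PS16,LPPS19}, evaluate the columns on a basis of $G$ and write $0,1,2,3$ for the pairs $(0,0),(1,1),(1,0),(0,1)$, respectively.
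\end{rem}

A matrix $A$ defines an action of $G$ on the torus $T^n=\R^n/\Z^n$ by
\begin{equation}
\label{eq:action}
(gt)_j=(-1)^{\chi_j(g)}t_j+\tfrac12\beta_j(g),\qquad 1\leq j\leq n.
\end{equation}
Here, and whenever they are used as real numbers, elements of $\Z_2$ are identified with $0,1\in\Z$. Let $\Gamma_A\subset\Isom(\R^n)$ be the group of all lifts of the maps \eqref{eq:action} to $\R^n$. We write $\beta(g)=(\beta_1(g),\ldots,\beta_n(g))$, and $e_1,\ldots,e_n$ for the standard basis of $\Z^n$.

\begin{lm}[{see \cite[Sections 2 and 3]{CP}}]
\label{lm:matrices}
\
\begin{enumerate}
\item The action \eqref{eq:action} is free if and only if $A$ is free. In that case $\Gamma_A$ is a Bieberbach group with $\Gamma_A/\Z^n\cong G$. Its holonomy group is $G/K(A)$ and its lattice is
\begin{equation}
\label{eq:lattice}
L_A=\bigl\{z+\tfrac12\beta(g): z\in\Z^n,\ g\in K(A)\bigr\}.
\end{equation}
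\item If $A$ is free and effective, then $\Gamma_A$ is diagonal with holonomy group $G$.
\item Every diagonal Bieberbach group with holonomy group $G$ is isomorphic to $\Gamma_A$ for some free and effective matrix $A$.
\end{enumerate}
\end{lm}

\begin{proof}
An element $g$ acts on the $j$-th circle as the rotation by $\frac12$ if $\theta_j(g)=1$, and as the identity or a reflection otherwise. Hence it has no fixed point on $T^n$ exactly when $\theta_j(g)=1$ for some $j$. The translations in $\Gamma_A$ are the lifts of the elements of $K(A)$. This gives the first two statements.

In the third one, $L$ is a direct sum of modules $\Z_{\chi_j}$ of rank one. The class of the extension \eqref{eq:bieberbach} therefore lies in
\[
H^2(G,L)\cong\bigoplus_j H^1(G,\R/\Z_{\chi_j}).
\]
By \cite[Section 2]{CP}, each of its components is represented by a cocycle with values in $\{0,\frac12\}$. Such a cocycle is a homomorphism, so it equals $\frac12\beta_j$ for some $\beta_j\in G^*$. We put $\alpha_j=\beta_j+\chi_j$.
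\end{proof}

\begin{lm}
\label{lm:nondiagonal}
Let $A$ be a free matrix with pairwise distinct characters and with $K(A)\neq0$. Assume that for every nonzero $g\in K(A)$ the vector $\beta(g)$ has at least two nonzero coordinates. Then $\Gamma_A$ is not diagonal.
\end{lm}

\begin{proof}
Since the characters are distinct, every common eigenvector of the holonomy group lies on a coordinate axis. By \eqref{eq:lattice} and the assumption, $L_A\cap\R e_j=\Z e_j$ for all $j$. So the common eigenvectors in $L_A$ generate only $\Z^n$, and $\Z^n\neq L_A$ because $K(A)\neq0$.
\end{proof}

\section{Toral quotients}

The goal of this section is to relate toral quotients to the deletion of columns. Let $A$ be a free and effective matrix with $n$ columns, so that $L_A=\Z^n$. For $S\subset\{1,\ldots,n\}$ put
\[
N_S:=\bigoplus_{j\notin S}\Z e_j.
\]
This is a normal subgroup of $\Gamma_A$.

\begin{lm}
\label{lm:deletion}
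The group $\Gamma_A/N_S$ is a toral quotient of $\Gamma_A$ if and only if $A_S$ is free. In that case $\Gamma_A/N_S\cong\Gamma_{A_S}$, and its dimension is $|S|$.
\end{lm}

\begin{proof}
Forgetting the coordinates outside $S$ gives an epimorphism $\Gamma_A\to\Gamma_{A_S}$. If $A_S$ is free, no nonzero element of $G$ acts trivially on the remaining circles. The kernel is then $N_S$, and Lemma \ref{lm:matrices} applies.

If $A_S$ is not free, take $g\neq0$ with $\theta_j(g)=0$ for all $j\in S$. Let $\gamma\in\Gamma_A$ be the lift of $g$ with translation part $\frac12\beta(g)$. Then $\gamma^2$ is the translation by $\sum_j\theta_j(g)e_j$, which lies in $N_S$. Since $\gamma\notin\Z^n$, its class has order two in $\Gamma_A/N_S$.
\end{proof}

\begin{lm}
\label{lm:all_quotients}
If the characters of $A$ are pairwise distinct, then every toral quotient of $\Gamma_A$ is of the form $\Gamma_A/N_S$.
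\end{lm}

\begin{proof}
Let $\Gamma_A/N$ be a toral quotient. The $G$-invariant subspace $N\otimes\Q$ of $\Q^n$ is a sum of coordinate axes, because the characters are distinct. Hence $N$ is a subgroup of finite index in some $N_S$. The finite subgroup $N_S/N$ of the torsion-free group $\Gamma_A/N$ is trivial.
\end{proof}

When a character is repeated, the same group can be described by several matrices.

\begin{lm}
\label{lm:addition}
Assume that $\chi_i=\chi_j$ for some $i\neq j$. Let $A'$ be obtained from $A$ by replacing the $j$-th column with $(\alpha_j+\beta_i,\beta_j+\beta_i)$. Then $A'$ is free and effective, $\Gamma_{A'}\cong\Gamma_A$, and the quadratic form of the new column is $\theta_i+\theta_j$.
\end{lm}

\begin{proof}
The characters do not change, and the form $\beta^2+\beta\chi_j$ is additive in $\beta\in G^*$. So the new form is $\theta_i+\theta_j$, and $A'$ is free and effective. The linear substitution $t_j\mapsto t_j+t_i$ preserves $\Z^n$ and commutes with the linear parts of the elements of $\Gamma_A$. It conjugates $\Gamma_A$ onto $\Gamma_{A'}$.
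\end{proof}

\section{Quadratic forms and upper bounds}

Let $\QF$ be the space of homogeneous polynomials of degree two on $G$. Its dimension is $\nu$. Every $q\in\QF$ defines a function $G\to\Z_2$ and an alternating bilinear form
\[
b_q(g,h):=q(g+h)+q(g)+q(h).
\]
For $\varphi,\psi\in G^*$ we have
\begin{equation}
\label{eq:polar}
b_{\varphi\psi}(g,h)=\varphi(g)\psi(h)+\varphi(h)\psi(g).
\end{equation}
In particular $b_{\varphi^2}=0$, and for the form of a column we get
\begin{equation}
\label{eq:polar_theta}
b_{\theta_j}(g,h)=\beta_j(g)\chi_j(h)+\beta_j(h)\chi_j(g).
\end{equation}

For a subspace $K\subset G$ of dimension $c$ put
\[
\QF_K:=\{q\in\QF : b_q(g,h)=0\text{ for all }g,h\in K\}.
\]
By \eqref{eq:polar}, every alternating form on $K$ is the restriction of some $b_q$. Hence
\begin{equation}
\label{eq:dimension}
\dim\QF_K=\nu-\binom c2.
\end{equation}

\begin{df}
A set $S$ of columns of $A$ is \emph{minimal} if $A_S$ is free and $A_{S'}$ is not free for any proper subset $S'$ of $S$.
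\end{df}

\begin{lm}
\label{lm:private}
Let $S$ be a minimal set and $K=K(A_S)$. There exist elements $p_j\in G$, for $j\in S$, such that
\begin{equation}
\label{eq:private}
\theta_i(p_j)=\delta_{ij}\quad\text{for all }i,j\in S.
\end{equation}
The forms $\theta_j$, for $j\in S$, are linearly independent elements of $\QF_K$.
\end{lm}

\begin{proof}
Let $j\in S$. Since $A_{S\setminus\{j\}}$ is not free, there is $p_j\neq0$ with $\theta_i(p_j)=0$ for all $i\in S\setminus\{j\}$. Since $A_S$ is free, $\theta_j(p_j)=1$. Evaluating a linear relation among the forms at $p_j$ shows that its $j$-th coefficient is zero. Finally $\theta_j\in\QF_K$ by \eqref{eq:polar_theta}, because $\chi_j$ vanishes on $K$.
\end{proof}

Deleting columns may destroy effectiveness, and the quotient may then fail to be diagonal. The next proposition shows that a large kernel forces $S$ to be small. As a result, restoring effectiveness raises the bound by at most one.

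\begin{prop}
\label{prop:upper}
Let $A$ be free and effective, let $S$ be a minimal set of its columns and let $c=\dim K(A_S)$. Then:
\begin{enumerate}
\item $\Gamma_A$ has a toral quotient of dimension $|S|$, and
\[
|S|\leq\nu-\binom c2\leq\nu;
\]
\item $\Gamma_A$ has a diagonal toral quotient of dimension $|S|+c$, and
\[
|S|+c\leq\nu+c-\binom c2\leq\nu+1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{lm:deletion}, Lemma \ref{lm:private} and \eqref{eq:dimension}.

If a submatrix of $A$ has a nonzero kernel, then some character of $A$ does not vanish on this kernel, because $A$ is effective. Adding the corresponding column lowers the dimension of the kernel by one. After $c$ such steps we get a set $S'\supset S$ with $|S'|=|S|+c$, for which $A_{S'}$ is free and effective. By Lemmas \ref{lm:matrices} and \ref{lm:deletion}, $\Gamma_{A_{S'}}$ is a diagonal toral quotient of $\Gamma_A$. It remains to note that $c-\binom c2=c(3-c)/2$ equals $1$ for $c=1,2$, and is non-positive for all other $c$.
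\end{proof}

\section{Matrices of complete graphs}

In this section we construct the groups which give the lower bounds. We take
\[
G=\{(x_0,\ldots,x_k)\in\Z_2^{k+1}: x_0+\cdots+x_k=0\}
\]
and regard the coordinates $x_a$ as elements of $G^*$. Two subsets of $\{0,\ldots,k\}$ give the same sum of coordinates in $G^*$ if and only if they are equal or complementary.

\begin{df}
Let $B_k$ be the matrix whose $\nu$ columns are the pairs $(x_a,x_b)$ for $0\leq a<b\leq k$. Let $B_k^+$ be the matrix $B_k$ with one additional column $(x_0,0)$.
\end{df}

\begin{ex}
The matrix $B_2$ has columns $(x_0,x_1),(x_0,x_2),(x_1,x_2)$. It is free and effective, and its characters sum to zero. So it defines the three-dimensional Hantzsche-Wendt manifold.
\end{ex}

\begin{lm}
\label{lm:graph}
Let $k\geq4$.
\begin{enumerate}
\item The matrix $B_k$ is free, and the set of all its columns is minimal.
\item The characters of $B_k^+$ are pairwise distinct.
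\item If $k$ is even, then $K(B_k)=0$. If $k$ is odd, then $K(B_k)=\{0,\mathbf1\}$, where $\mathbf1=(1,\ldots,1)$, and $K(B_k^+)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
A nonzero element of $G$ has at least two nonzero coordinates, so $B_k$ is free. On the element whose nonzero coordinates are exactly $a$ and $b$, the only form of $B_k$ which does not vanish is $x_ax_b$. So no column can be deleted.

The characters of $B_k^+$ correspond to the two-element subsets of $\{0,\ldots,k\}$ and to $\{0\}$. No two of these sets are complementary, since $k+1\geq5$.

The kernel of $B_k$ consists of the constant vectors in $G$. The vector $\mathbf1$ lies in $G$ exactly when $k$ is odd, and the character $x_0$ does not vanish on it.
\end{proof}

For even $k$ the following proposition recovers the lower bound of \cite[Theorem A]{CP}. For odd $k$ it improves that bound.

\begin{prop}
\label{prop:lower}
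Let $k\geq4$.
\begin{enumerate}
\item If $k$ is even, then $\Gamma_{B_k}$ is a diagonal Bieberbach group of dimension $\nu$ with holonomy group $C_2^k$. Its only toral quotient is the group itself.
\item If $k$ is odd, then $\Gamma_{B_k^+}$ is a diagonal Bieberbach group of dimension $\nu+1$ with holonomy group $C_2^k$. It has exactly one proper toral quotient. This quotient has dimension $\nu$ and is not diagonal.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the matrix is free and effective and has distinct characters, by Lemma \ref{lm:graph}. By Lemmas \ref{lm:deletion} and \ref{lm:all_quotients}, the toral quotients correspond to its free submatrices. The quadratic form of the additional column of $B_k^+$ is zero, so every free submatrix contains all columns of $B_k$. This proves the first statement. It also shows that for odd $k$ the only proper toral quotient of $\Gamma_{B_k^+}$ is $\Gamma_{B_k}$.

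For odd $k$ the only nonzero element of $K(B_k)$ is $\mathbf1$, and all $\nu$ coordinates of $\beta(\mathbf1)$ are equal to $1$. By Lemma \ref{lm:nondiagonal}, the group $\Gamma_{B_k}$ is not diagonal.
\end{proof}

\section{Holonomy groups of even rank}

The dependence of the kernel of $B_k$ on the parity of $k$ is an instance of a general identity.

\begin{lm}
\label{lm:trace}
Let $S$ be a minimal set with $|S|=\nu$, and let $p_j$ be as in Lemma \ref{lm:private}. Then
\[
\sum_{j\in S}\chi_j(g)\,p_j=(k+1)g\quad\text{for every }g\in G.
\]
In particular, if $k$ is even, then $K(A_S)=0$.
\end{lm}

\begin{proof}
The forms $\theta_j$, for $j\in S$, are a basis of $\QF$. By \eqref{eq:private}, every $q\in\QF$ equals $\sum_jq(p_j)\theta_j$. Take $q=\varphi\psi$ with $\varphi,\psi\in G^*$. Formulas \eqref{eq:polar} and \eqref{eq:polar_theta} give
\[
\varphi(g)\psi(h)+\varphi(h)\psi(g)=\sum_{j\in S}\varphi(p_j)\psi(p_j)\bigl(\beta_j(g)\chi_j(h)+\beta_j(h)\chi_j(g)\bigr)
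\]
for all $g,h\in G$. Let $h_1,\ldots,h_k$ be a basis of $G$ and let $\psi_1,\ldots,\psi_k$ be the dual basis. Substituting $(\psi,h)=(\psi_r,h_r)$ and summing over $r$, we get
\[
k\varphi(g)+\varphi(g)=\sum_{j\in S}\varphi(p_j)\bigl(\beta_j(g)\chi_j(p_j)+\beta_j(p_j)\chi_j(g)\bigr).
\]
Since $\theta_j(p_j)=1$, we have $\beta_j(p_j)=1$ and $\chi_j(p_j)=0$. So the right-hand side equals $\varphi\bigl(\sum_j\chi_j(g)p_j\bigr)$, and $\varphi$ was arbitrary.
\end{proof}

\begin{prop}
\label{prop:even}
Let $k$ be even. If $n_d(C_2^k)>\nu$, then $\nu\leq2^{k-2}+2$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a diagonal Bieberbach group with holonomy group $G$ which has no diagonal toral quotient of dimension at most $\nu$. Consider the pairs $(A,S)$ such that $A$ is free and effective, $\Gamma_A\cong\Gamma$ and $A_S$ is free. Choose one with $|S|$ as small as possible. Then $S$ is minimal. Put $K=K(A_S)$ and $c=\dim K$, and let $p_j$ be as in Lemma \ref{lm:private}.

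By Proposition \ref{prop:upper} we have $|S|+c=\nu+1$ and $c\in\{1,2\}$. Lemma \ref{lm:trace} excludes $c=1$. So $c=2$ and $|S|=\nu-1$. By Lemma \ref{lm:private} and \eqref{eq:dimension},
\begin{equation}
\label{eq:span}
\vspan\{\theta_j:j\in S\}=\QF_K.
\end{equation}

Suppose that $\chi_i=\chi_j$ for distinct $i,j\in S$, and let $A'$ be the matrix from Lemma \ref{lm:addition}. By the choice of $(A,S)$, the matrix $A'_{S\setminus\{i\}}$ is not free. Hence there is $g\neq0$ such that $\theta_i(g)=\theta_j(g)$ and $\theta_l(g)=0$ for all $l\in S\setminus\{i,j\}$. Since $A_S$ is free, $\theta_i(g)=\theta_j(g)=1$. From \eqref{eq:private} and \eqref{eq:span} we obtain
\[
q(g)=q(p_i)+q(p_j)\quad\text{for all }q\in\QF_K.
\]
The space $\QF_K$ contains the squares of all linear forms, so $g=p_i+p_j$. Therefore $b_q(p_i,p_j)=0$ for all $q\in\QF_K$.

We claim that $p_i\in K$. Otherwise there is $\varphi\in G^*$ vanishing on $K$ with $\varphi(p_i)=1$. The elements $p_i,p_j$ are distinct and nonzero, so there is $\psi\in G^*$ with $\psi(p_i)=0$ and $\psi(p_j)=1$. By \eqref{eq:polar}, $\varphi\psi\in\QF_K$ and $b_{\varphi\psi}(p_i,p_j)=1$, a contradiction. In the same way $p_j\in K$.

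Thus $K=\{0,p_i,p_j,g\}$. The element $g$ is none of the $p_l$, since two of the forms take the value $1$ on it. So $i$ and $j$ are the only indices $l\in S$ with $p_l\in K$. It follows that at most one pair of columns of $A_S$ has equal characters, and $A_S$ has at least $\nu-2$ distinct characters. All of them vanish on $K$, and there are only $2^{k-2}$ such linear forms.
\end{proof}

\section{Characteristic classes}

The degrees of nonzero characteristic classes obey a much smaller bound than the dimension of the base. Let $A$ be free and effective, let $X=T^n/G$, and let $\pi\colon\Gamma_A\to G$ be the holonomy map. Recall that $H^*(G,\Z_2)$ is the polynomial algebra on $G^*$. For $\varphi\in G^*$, let $E_\varphi$ be the real line bundle over $X$ associated with the character $(-1)^\varphi$ of $G$, so that $w_1(E_\varphi)=\pi^*(\varphi)$.

\begin{thm}
\label{thm:classes}
Let $X$ be a diagonal flat manifold with holonomy group $G\cong C_2^k$. Then:
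\begin{enumerate}
\item $\pi^*\colon H^i(G,\Z_2)\to H^i(X,\Z_2)$ is zero for $i>k$;
\item $\pi^*\colon H^i(G,\Z)\to H^i(X,\Z)$ is zero for $i>k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\pi^*(\theta_j)=0$ for all $j$, as is known from \cite{CMR10,PS16}. Indeed, by \eqref{eq:action} the functions $\sin2\pi t_j$ and $\cos2\pi t_j$ define sections of $E_{\alpha_j}$ and $E_{\beta_j}$, respectively. They have no common zero, so $w_2(E_{\alpha_j}\oplus E_{\beta_j})=0$.

Let $F$ be an algebraic closure of $\Z_2$. Suppose that all $\theta_j$ vanish at a nonzero point of $G\otimes F$. For every $j$ choose one of the forms $\alpha_j,\beta_j$ which vanishes there. The chosen forms give a homogeneous linear system over $\Z_2$ with a nonzero solution over $F$, hence also over $\Z_2$. This is impossible, since $A$ is free.

So the forms $\theta_j$ generate an ideal of height $k$ in the polynomial ring $H^*(G,\Z_2)\otimes F$. As $F$ is infinite, we can choose linear combinations $f_1,\ldots,f_k$ of them, each lying outside the minimal primes of the preceding ones. They form a regular sequence of quadrics. The quotient of the polynomial ring by this sequence has Hilbert series
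\[
\frac{(1-t^2)^k}{(1-t)^k}=(1+t)^k.
\]
Hence every homogeneous polynomial of degree greater than $k$ lies in the ideal generated by the $\theta_j$ over $F$, and therefore also over $\Z_2$. This proves the first statement.

For $i>0$ the group $H^i(G,\Z)$ is annihilated by $2$. So each of its elements is the integral Bockstein of a class in $H^{i-1}(G,\Z_2)$, and the second statement follows from the first.
\end{proof}

The tangent bundle of $X$ is $\bigoplus_jE_{\chi_j}$, which is pulled back from the classifying space of $G$. We immediately get:

\begin{cor}
\label{cor:classes}
On a diagonal flat manifold with holonomy group $C_2^k$, the algebra generated by the Stiefel-Whitney classes vanishes in degrees greater than $k$. The algebra generated by the integral characteristic classes vanishes in degrees greater than $k+1$.
\end{cor}

\begin{ex}
The manifolds of Lee and Szczarba \cite{LS74} show that the first bound is optimal. Let $y_1,\ldots,y_k$ be a basis of $G^*$ and put $y_0=0$. Let $A$ have the columns $(y_j,y_j+y_{j-1})$ for $1\leq j\leq k$, followed by $(y_k,0)$. The characters are $0,y_1,\ldots,y_k$, so $A$ is effective and
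\[
w_k(X)=\pi^*(y_1\cdots y_k).
\]
The first $k$ columns form a free matrix: for $g\neq0$, take the least $j$ with $y_j(g)=1$. The equation $t_{k+1}=0$ defines a submanifold $T^k/G$ of $X$. On it, the sections $\sin2\pi t_j$ of $E_{y_j}$, for $1\leq j\leq k$, vanish simultaneously and transversally on the set $\{0,\frac12\}^k/G$. This set is a single point, so $w_k(X)\neq0$.
\end{ex}

\section{The diagonal Vasquez invariant}

We can now combine the bounds from Sections 4--6.

\begin{thm}
Let $k\geq4$.
\begin{enumerate}
\item Every diagonal flat manifold with holonomy group $C_2^k$ is a bundle of flat tori over a flat manifold of dimension at most $k(k+1)/2$. This bound cannot be lowered for any such $k$.
\item The diagonal Vasquez invariant satisfies
\[
\frac{k(k+1)}2\leq n_d(C_2^k)\leq\frac{k(k+1)}2+1.
\]
\item If $k$ is odd, then $n_d(C_2^k)=\frac{k(k+1)}2+1$. If $k=4$ or $k=6$, then $n_d(C_2^k)=\frac{k(k+1)}2$.
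\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lm:matrices} it is enough to consider the groups $\Gamma_A$ with $A$ free and effective. Every such matrix has a minimal set $S$ of columns. Proposition \ref{prop:upper} gives both upper bounds, and the bundle in the first statement is the projection $T^n/G\to T^{|S|}/G$.

Proposition \ref{prop:lower} gives, for every $k\geq4$, a group with no toral quotient of dimension less than $\nu$. For odd $k$ this group has no diagonal toral quotient of dimension less than $\nu+1$. This proves the optimality in the first statement, the lower bound in the second, and the formula for odd $k$.

Finally $\nu(4)=10>2^2+2$ and $\nu(6)=21>2^4+2$. So for $k=4$ and $k=6$, Proposition \ref{prop:even} gives $n_d(C_2^k)\leq\nu$.
\end{proof}

Together with the values for $k\leq3$ from \cite[Theorem B]{CP}, this answers \cite[Question 1.5]{CP}:

\begin{cor}
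The function $k\mapsto n_d(C_2^k)$ has quadratic growth: it differs from $k(k+1)/2$ by at most one for every $k\geq1$. Its values for $k=1,\ldots,7$ are
\[
1,\ 3,\ 5,\ 10,\ 16,\ 21,\ 29.
\]
\end{cor}

\end{document}
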